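\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\def\e{{\varepsilon}}
\def\k{{\kappa}}
\def\r{{\mathbb{R}}}
\def\z{{\mathbb{Z}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Stop-and-Go Waves in the Optimal Velocity Model\\ throughout the Unstable Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal velocity (OV) model describes $N$ vehicles following one another on a circuit. Ikeda and Miyaji constructed its stop-and-go waves when the OV function is close to a step function and $N$ is large. We remove both restrictions. For every bounded OV function with positive bounded derivative, and for every $N$ and every circuit length at which the uniform flow is linearly unstable, we prove that there is a periodic traveling wave with a single jam. The threshold is sharp: if the sensitivity exceeds the largest value allowed by this theorem, every solution converges to the uniform flow. For sigmoidal OV functions we also obtain heteroclinic waves with any prescribed final headway and homoclinic waves of any width, and we show that long waves split into two transition layers and two plateaus. For the hyperbolic tangent, such waves also exist at densities where the uniform flow is linearly stable. The proofs combine a degree argument for unimodal profiles with bounds on the wave speed that do not depend on the period.
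\end{abstract}

\section{Introduction}

A traffic jam can form on a circular road with no bottleneck and then travel against the flow without changing its shape. The standard microscopic description of this phenomenon is the optimal velocity (OV) model of Bando et al.\ \cite{Bando},
\begin{equation}\label{eq_OV}
 \ddot x_n = a (V(\Delta x_n) - \dot x_n), \quad n = 1, \ldots, N.
\end{equation}
Here $x_n(\tau)$ is the position of the $n$th vehicle on a circuit of length $L$, $\Delta x_n = x_{n+1} - x_n$ is its headway, $x_{N+1} = x_1 + L$, and $a > 0$ is the sensitivity. The usual OV function is
\begin{equation}\label{eq_tanh}
 V(x) = \frac{V_0}{2} (\tanh(\beta (x - l)) + M), \quad V_0, \beta, l > 0.
\end{equation}
In the uniform flow every headway equals $L/N$. Its $k$th Fourier mode, $1 \le k < N/2$, is linearly unstable exactly when
\begin{equation}\label{eq_unstable}
 a < 2 V'(L/N) \cos^2 (\pi k / N);
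\end{equation}
see \cite{Bando, GSW}. A traveling wave $\Delta x_n(\tau) = u(c\tau + n - 1)$ is governed by the difference-differential equation
\begin{equation}\label{eq_u}
 c^2 u''(t) + a c u'(t) = a (V(u(t+1)) - V(u(t))).
\end{equation}
By a solution of (\ref{eq_u}) we mean a pair $(u, c)$ with $c > 0$ and $u \in C^2(\r)$ bounded.

Ikeda and Miyaji \cite{IM} solved (\ref{eq_u}) for OV functions close to a step of height $V_0$ at $x = l$, such as (\ref{eq_tanh}) with $\beta$ sufficiently large. They obtained heteroclinic solutions with $u(\infty) = l \pm \eta$ for $0 < \eta < V_0/a$, and homoclinic solutions whose two layers are a large distance $t_*$ apart. They also obtained periodic solutions of large period $N$, provided that $t_*/N$ stays away from $0$ and $1$ and $t_* \neq N/2$. The length $L$ is an output of their construction. Their periodic solutions are close to two explicit layers $u_i$ and $u_d = 2l - u_i$ joining $l - \eta_*$ and $l + \eta_*$ with speed $c_*$, where
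\begin{equation}\label{eq_star}
 \eta_* = V_0 X / a, \quad c_* = a / (2X), \quad 1 - e^{-2X} = X \approx 0.797.
\end{equation}

Our aim is to prove existence in the whole range of parameters. We use the following assumptions, both of which hold for (\ref{eq_tanh}) with any $\beta > 0$.
\begin{itemize}
 \item[(B$_1$)] $V \in C^1(\r)$ is bounded, $V' > 0$, and $p \equiv \sup V' < \infty$.
 \item[(B$_2$)] There is $l$ such that $V'$ is strictly increasing on $(-\infty, l]$ and strictly decreasing on $[l, \infty)$.
\end{itemize}
Assumption (B$_1$) is in force throughout. For (\ref{eq_tanh}) we have $2p = \beta V_0$. We begin with heteroclinic and homoclinic solutions.

\begin{theorem}\label{thm_het}
 Assume (B$_2$). For every $a > 0$ and every $\eta > 0$, (\ref{eq_u}) has a solution with $u' > 0$, $u(0) = l$, $u(\infty) = l + \eta$, and a solution with $u' < 0$, $u(0) = l$, $u(\infty) = l - \eta$.
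\end{theorem}

\begin{theorem}\label{thm_hom}
 Assume (B$_2$). If $a < 2p$, then for every $t_* > 0$ there is a solution of (\ref{eq_u}) with $u(-\infty) = u(\infty)$ such that $u - l$ is positive (resp.\ negative) in $(0, t_*)$ and has the opposite sign outside $[0, t_*]$. If $a \ge 2p$, every solution with $u(-\infty) = u(\infty)$ is constant.
\end{theorem}

We call a periodic $C^2$ function \emph{unimodal} if its derivative has exactly two zeros per period and both are simple. A \emph{wave} is a solution of (\ref{eq_u}) with $u$ periodic and unimodal, and $\bar u$ denotes its mean. The next theorem is the main result. It does not need (B$_2$).

\begin{theorem}\label{thm_per}
 Let $P > 2$ and $h \in \r$ satisfy $a < 2 V'(h) \cos^2(\pi/P)$.
 \begin{itemize}
  \item[(i)] There is a wave of period $P$ with $\bar u = h$.
  \item[(ii)] For every $t_* \in (0, P)$ there is a wave of period $P$ with $u(0) = u(t_*) = h$ and $u > h$ in $(0, t_*)$.
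 \end{itemize}
\end{theorem}

To return to (\ref{eq_OV}), take $P = N/k$ and $h = L/N$ in (i), and let $v$ be the periodic solution of $c v' + a v = a V(u)$. Then $c u'(t) = v(t+1) - v(t)$, so $\sum_{n=1}^N u(t + n - 1)$ is constant, and it equals $N \bar u = L$. The motion defined by $\dot x_n(\tau) = v(c\tau + n - 1)$ and $\Delta x_n(0) = u(n-1)$ solves (\ref{eq_OV}). Thus \emph{whenever (\ref{eq_unstable}) holds, the given circuit carries a traveling wave with exactly $k$ jams}. The threshold is optimal for every $N$.

\begin{theorem}\label{thm_sharp}
 Let $N \ge 3$. Suppose that $a > 2p \cos^2(\pi/N)$, or that equality holds and $V'$ is constant on no interval. Then, for every $L$, every solution of (\ref{eq_OV}) satisfies $\Delta x_n \to L/N$ and $\dot x_n \to V(L/N)$ as $\tau \to \infty$.
\end{theorem}

In particular, for (\ref{eq_tanh}) and $N \ge 3$, a wave exists on a circuit of some length if and only if
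\[
 a < \beta V_0 \cos^2(\pi/N).
\]
For the parameters $V_0 = 0.0336$, $\beta = 2/0.0223$, $a = 1.6$ simulated in \cite{IM}, this means $N \ge 5$.

Next we describe the waves on a long circuit. A \emph{cycle} consists of an increasing solution $(u_\uparrow, c)$ and a decreasing solution $(u_\downarrow, c)$ of (\ref{eq_u}) such that
\[
 u_\uparrow(0) = u_\downarrow(0) = l, \quad u_\uparrow(-\infty) = u_\downarrow(\infty) = u_1, \quad u_\uparrow(\infty) = u_\downarrow(-\infty) = u_2
\]
for some $u_1 < l < u_2$.

\begin{theorem}\label{thm_long}
 Assume (B$_2$) and $a < 2p$.
 \begin{itemize}
  \item[(i)] Let $(u^j, c_j)$ be waves of period $P_j$ with $u^j(0) = u^j(t_j) = l$ and $u^j > l$ in $(0, t_j)$, where $t_j \to \infty$ and $P_j - t_j \to \infty$. There are a subsequence and a cycle such that $c_j \to c$ and
  \[
   \sup_{t_j - P_j \le 2t \le t_j} |u^j(t) - u_\uparrow(t)| + \sup_{t_j \le 2t \le t_j + P_j} |u^j(t) - u_\downarrow(t - t_j)| \to 0.
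  \]
  Moreover, $\max \{ V'(u_1), V'(u_2) \} \le c \le \sqrt{ap/2} < p$.
  \item[(ii)] Let $\Gamma$ be the set of cycles obtained in this way, and put $h_1 = \sup_\Gamma u_1$, $h_2 = \inf_\Gamma u_2$. Then $\Gamma \neq \emptyset$ and $h_1 < l < h_2$. For each compact $I \subset (h_1, h_2)$ there is $\e > 0$ with the following property. For all large $P$ and all $h \in I$, there is a wave of period $P$ with $\bar u = h$ that exceeds $l$ on an arc of length between $\e P$ and $(1 - \e) P$.
 \end{itemize}
\end{theorem}

\begin{theorem}\label{thm_tanh}
 Let $V$ be given by (\ref{eq_tanh}) with $a < \beta V_0$, and define $\eta_0 > 0$ by
 \[
  \frac{\tanh (\beta \eta_0)}{\beta \eta_0} = \sqrt{\frac{a}{\beta V_0}}.
 \]
 Then $V'(l \pm \eta_0) < a/2$, and every cycle in $\Gamma$ has $u_1 = l - \eta$ and $u_2 = l + \eta$ with $\eta \ge \eta_0$. As $\beta \to \infty$ with $a, V_0, l$ fixed, $(c, \eta) \to (c_*, \eta_*)$, $u_\uparrow \to u_i$ and $u_\downarrow \to u_d$, uniformly over $\Gamma$ and in $t$.
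\end{theorem}

Hence waves with two plateaus exist for every mean headway in $(l - \eta_0, l + \eta_0)$ once $N$ is large. This interval is strictly larger than the unstable interval $\{ V' > a/2 \}$, so stop-and-go waves coexist with a linearly stable uniform flow for every $a < \beta V_0$. The last assertion recovers the profiles of \cite{IM}, with the case $t_* = N/2$ included.

Earlier analysis of the waves of (\ref{eq_OV}) concerns limiting regimes. Gasser, Sirito and Werner \cite{GSW} studied the Hopf bifurcation from the uniform flow and followed the branches numerically. Komatsu and Sasa \cite{KS} gave a formal description near the critical sensitivity. Sugiyama and Yamada \cite{SY} solved the model with a step function, and \cite{IM} is a rigorous perturbation of that case. Werner \cite{Werner} observed numerically that long waves have two plateaus whose heights do not depend on $N$ and $L$. For macroscopic OV models, whose profile equation is a planar ODE, Ikeda, Kan and Ogawa \cite{IKO} constructed fronts, pulses and periodic waves with the viscous-model parameters treated as free.

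Several of our tools are classical. Monotone fronts of convolution equations were studied by Weinberger \cite{Weinberger} and by Ermentrout and McLeod \cite{EM}. Theorem~\ref{thm_het} belongs to this circle of ideas, and its proof uses truncation with a normalization as in \cite{BNS}. Continuation with a preserved nodal property goes back to Rabinowitz \cite{Rabinowitz}. Herrmann \cite{Herrmann} used unimodal profiles for Hamiltonian lattices, where a variational structure is available. The function in the proof of Theorem~\ref{thm_sharp} is of Lur'e type \cite{Khalil}. The main new ingredients are the lower bound on $c$ in Lemma~\ref{lem_lower} and the degree argument for a prescribed functional of the profile in Proposition~\ref{prop_degree}.

The paper is organized as follows. Section~\ref{sec_het} turns (\ref{eq_u}) into a convolution equation and proves Theorem~\ref{thm_het}. Section~\ref{sec_per} proves Theorems~\ref{thm_per} and \ref{thm_sharp}. We then let the period tend to infinity, obtaining Theorem~\ref{thm_hom} in Section~\ref{sec_hom} and Theorems~\ref{thm_long} and \ref{thm_tanh} in Section~\ref{sec_long}.

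\section{Heteroclinic solution}\label{sec_het}

Put $\k = a/c$ and
\[
 Dg(t) = g(t+1) - g(t), \quad Bg(t) = \int_0^1 g(t+s) \, ds, \quad Eg(t) = \int_0^\infty \k e^{-\k s} g(t-s) \, ds.
\]
The operator $K = K_\k = EB$ has the form $Kg(t) = \int \gamma(s) g(t+s) \, ds$, where $\gamma$ is a Lipschitz probability density that is positive exactly on $(-\infty, 1)$. For $s \le 0$ it equals $(1 - e^{-\k}) e^{\k s}$. Integrating (\ref{eq_u}) once shows that a bounded function $u$ solves it if and only if, for some constant $\mu$ and $f = (V + \mu)/c$,
\begin{equation}\label{eq_K}
 u = K f(u), \quad \mbox{or equivalently} \quad u + \k^{-1} u' = B f(u).
\end{equation}
We write $y = u'$ and $g = f(u)$, so that
\begin{equation}\label{eq_y}
 y + \k^{-1} y' = Dg, \quad g' = f'(u) y.
\end{equation}
Any limit of $u$ at $\pm\infty$ is a fixed point of $f$. Replacing $u$ by $2l - u$ and $V$ by $-V(2l - \cdot)$ preserves our assumptions, so it suffices to prove one of the two alternatives in Theorems~\ref{thm_het} and \ref{thm_hom}. In the next two lemmas $f$ is any $C^1$ function with $f' > 0$.

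\begin{lemma}\label{lem_const}
 A bounded solution of (\ref{eq_K}) that is constant on an interval of length $1$ is constant. A nonconstant monotone bounded solution has $u' \neq 0$ everywhere.
\end{lemma}

\begin{proof}
 Let $u = z$ on $[0, 1]$. By (\ref{eq_y}), $f(u) = f(z)$ on $[1, 2]$, and by induction $u = z$ on $[0, \infty)$. On $[-1, 0]$, (\ref{eq_y}) is a second-order ODE for $u$ that the constant $z$ also solves, with the same data at $0$. Uniqueness and induction give $u \equiv z$. If $u$ is monotone and $y(t) = 0$, then $y = K(f'(u) y)$ forces $y = 0$ on $(-\infty, t+1)$.
\end{proof}

The next lemma shows that a repelling fixed point of $f$ cannot be both entered and left monotonically.

\begin{lemma}\label{lem_oneway}
 Let $f(z) = z$ and $f'(z) > 1$, and let $u$ be bounded and measurable on $\r$. Suppose that on some half-line $u$ is monotone, satisfies (\ref{eq_K}), differs from $z$, and tends to $z$ at the infinite end. Then $\k < 2$ if that end is $-\infty$, and $\k > 2$ if it is $+\infty$.
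\end{lemma}

\begin{proof}
 We may assume that $z = 0$ and that $u$ is nondecreasing on the half-line. Far out on the half-line, $f(u) - u$ has the sign of $u$, and
 \[
  J(t) \equiv \frac{u(t)}{\k} - \int_0^1 (1-s) u(t+s) \, ds
 \]
 satisfies $J' = B(f(u) - u)$, $J \le (1/\k - 1/2) u$, and $J \to 0$. Near $-\infty$ we have $u > 0$ and $J' > 0$. Near $+\infty$ we have $u < 0$ and $J' < 0$. In both cases $J > 0$, which gives the sign of $1/\k - 1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_het}]
 Put $b = l + \eta$ and $S(x) = (V(b) - V(x))/(b - x)$ for $x < b$. The function
 \[
  (b-x)^2 S'(x) = V(b) - V(x) - V'(x)(b - x)
 \]
 is strictly decreasing on $(-\infty, l]$, is strictly increasing on $[l, b]$, and vanishes at $b$. Also $S > 0 = S(-\infty)$. Hence $S$ increases to a maximum $c_2$ at a point $x_* < l$ and then decreases to $c_1 = V'(b)$. For $c \in [c_1, c_2]$ let $f_c(x) = b - (V(b) - V(x))/c$, so that
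 \[
  f_c(x) - x = (b - x)(1 - S(x)/c).
 \]
 The fixed points of $f_c$ in $(-\infty, b]$ are $b$, a point $z(c) \le x_*$ that increases continuously with $c$, and, only if $c_1 < c < c_2$, a point $z_0 \in (x_*, b)$. At this last point $f_c'(z_0) > 1$. On $(z(c), b)$ we have $f_c(x) < x$ if $c = c_1$, and $f_c(x) > x$ if $c = c_2$.

 Let $(c, b_-, b_+)$ depend continuously on $s \in [0, 3]$ as follows. It starts at $(c_1, z(c_1), l)$. First $b_+$ increases to $b$. Next $c$ increases to $c_2$, with $b_- = z(c)$. Finally $b_-$ increases to $l$. For every $s$, $f_c$ maps $[b_-, b_+]$ into itself.

 Write $[x]_\alpha^\omega$ for the point of $[\alpha, \omega]$ nearest to $x$. For a continuous nondecreasing $u : [-R, R] \to [z(c_1), b]$, let $\hat u$ equal $[u]_{b_-}^{b_+}$ on $[-R, R]$, $b_-$ to the left of this interval, and $b_+$ to the right. The map
 \[
  (u, s) \mapsto \left( K_{a/c} f_c(\hat u)|_{[-R, R]}, \ [s + l - u(0)]_0^3 \right)
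 \]
 is a continuous compact self-map of a closed convex set. By Schauder's theorem it has a fixed point $(u_R, s_R)$, and $\hat u_R = u_R$ on $[-R, R]$. If $s_R = 0$, then $u_R(0) \le f_{c_1}(l) < l$, which contradicts the equation for $s_R$. Likewise $s_R \neq 3$. Therefore $u_R(0) = l$.

 Along a sequence $R \to \infty$, $s_R$ converges and $u_R$ converges locally uniformly to a nondecreasing solution of $u = K f_c(u)$ with $u(0) = l$ and $z(c) \le u \le b$. If neither $u(-\infty)$ nor $u(\infty)$ equals $z_0$, these limits are $z(c)$ and $b$, and Lemma~\ref{lem_const} finishes the proof.

 Suppose instead that $c_1 < c < c_2$ and that one of the limits is $z_0$. Fix $\e > 0$ with $z(c) < z_0 - \e$ and $z_0 + \e < b$. For large $R$, the monotone function $\hat u_R$ passes the levels $z_0 \pm \e$ at points $t_R^\pm \in [-R, R]$, and $t_R^+ - t_R^- \to \infty$. By Helly's theorem, along a subsequence $\hat u_R(\cdot + t_R^\pm)$ converges pointwise to a nondecreasing function $u^\pm$.

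 The function $u^+$ solves (\ref{eq_K}) on $(-\infty, 0)$, tends to $z_0$ at $-\infty$, and is at least $z_0 + \e$ on $(0, \infty)$. If $u^+(t) = z_0$ for some $t < 0$, the positivity of $\gamma$ gives $u^+ = z_0$ on $(-\infty, t+1)$, and repeating this leads to a contradiction. So $u^+ > z_0$, and Lemma~\ref{lem_oneway} gives $\k < 2$. The function $u^-$ solves (\ref{eq_K}) on $(0, \infty)$, tends to $z_0$ at $+\infty$, and is at most $z_0 - \e$ on $(-\infty, 0)$. Hence $u^- < z_0$, and Lemma~\ref{lem_oneway} gives $\k > 2$. This is a contradiction.
\end{proof}

\section{Periodic solution}\label{sec_per}

In this section $\| \cdot \|$ is the $L^2$ norm over one period, and $\osc$ means supremum minus infimum. Let $F' = f$. From $(Dg)^2 = D(g^2) - 2g Dg$ and (\ref{eq_y}) we obtain, for every solution of (\ref{eq_u}),
\begin{equation}\label{eq_H}
 \frac{d}{dt} \left( B(g^2) - 2F(u) - \frac{2gy + y^2}{\k} \right) = \left( 1 - \frac{2 V'(u)}{a} \right) y^2 + \frac{(y')^2}{\k^2}.
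\end{equation}

\begin{lemma}\label{lem_upper}
 Every nonconstant solution of period $P$ satisfies
 \begin{equation}\label{eq_A}
  A^2 \equiv \| Dg \|^2 = \| y \|^2 + \k^{-2} \| y' \|^2 = \frac{2}{\k} \int_0^P g' y \, dt,
 \end{equation}
 and $c \le \sqrt{ap/2} < p$.
\end{lemma}

\begin{proof}
 The identities follow by integrating the square of (\ref{eq_y}), and (\ref{eq_H}), over a period. By (\ref{eq_H}), $a < 2p$. Moreover $A^2 = \| Bg' \|^2 \le \| g' \|^2 \le (p/c) \int_0^P g' y \, dt$, so $2/\k \le p/c$.
\end{proof}

A periodic function is \emph{weakly unimodal} if it is nondecreasing on one arc of the circle and nonincreasing on the complementary arc. For a fixed period, this property is preserved under uniform limits, while unimodality is an open condition in $C^2$.

\begin{lemma}\label{lem_shape}
 Let $(u, c)$ be a nonconstant solution. Suppose that $u$ is weakly unimodal with period $P > 2$, or that $u$ is nondecreasing to the left of some point and nonincreasing to its right. Then all zeros of $u'$ are simple. In the periodic case $u$ is unimodal, and consecutive zeros of $u'$ are more than $1$ apart.
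\end{lemma}

\begin{proof}
 Suppose that $y(0) = y'(0) = 0$. Then $u(0) = u(1) \equiv z$ by (\ref{eq_y}). By Lemma~\ref{lem_const}, the points $0$ and $1$ do not lie on the same monotone piece of $u$. Hence $u - z$ has one sign on $[0, 1]$ and the opposite sign on $[1, 2]$, in the weak sense. So $(e^{\k t} y)' = \k e^{\k t} Dg$ does not change sign on $[0, 1]$, and neither does $y$. Since $u(0) = u(1)$, $u$ is constant on $[0, 1]$, contrary to Lemma~\ref{lem_const}.

 In the periodic case it follows that $u$ is unimodal. Let $w = Eg$. Then $y = Dw$ and $(e^{\k t} w')' = \k e^{\k t} g'$. Thus $w'$ vanishes at most once on each of the two closed arcs where $u$ is monotone, and $w$ is strictly monotone between one maximum and one minimum. If $y(t_0) = 0$, then $w(t_0) = w(t_0 + 1)$, so the arc $[t_0, t_0 + 1]$ is a superlevel set or a sublevel set of $w$. The two zeros of $y$ give two different arcs of equal length. These cannot be nested, so there is one of each kind. A superlevel set and a sublevel set either are disjoint or cover the circle. Since $P > 2$, they are disjoint.
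\end{proof}

The following bound does not depend on the period.

\begin{lemma}\label{lem_lower}
 Every wave of period $P > 2$ satisfies
 \[
  \k \le \k_*(a) \equiv 600 (1 + p/a)^2, \qquad \osc u \le C_0 \equiv \frac{\k_*(a)}{a} \osc V.
 \]
\end{lemma}

\begin{proof}
 Put $\rho = p/a$, so that $0 < f' \le \rho \k$. We show that the integral in (\ref{eq_A}) is $O(\sqrt{\k}) A^2$.

 First we bound the variation of $g$ near an extremum of $u$. We may assume that the extremum is a maximum at $t = 0$. By Lemma~\ref{lem_shape}, $g$ increases on $[-1, 0]$ and decreases on $[0, 1]$. So $Dg$ decreases on $[-1, 0]$ and has a zero $s_0$ there. Let $s = \max \{ s_0, -3/4 \}$. On $[s, 0]$ we have $Dg \le 0$, hence $g' \le \rho \k y \le -\rho y'$, and therefore
 \[
  g(0) - g(s) \le \rho y(s).
 \]
 By (\ref{eq_A}) there is $t_1 \in [-1, -3/4]$ with $y(t_1)^2 + (Dg(t_1))^2 \le 8A^2$. By (\ref{eq_y}), $y(s)$ is a weighted average of $y(t_1)$ and the values of $Dg$ on $[t_1, s]$. Hence $y(s) \le 3A$. If $s > -3/4$, then $s = s_0$ and
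 \[
  g(s) - g(-3/4) = g(s_0 + 1) - g(-3/4) \le Dg(t_1) \le 3A.
 \]
 In either case $g(0) - g(-3/4) \le 3(1 + \rho) A$. There is also $t_2 \in [-1/4, 0]$ with $|Dg(t_2)| \le 2A$, and so $g(3/4) \ge g(t_2 + 1) \ge g(-3/4) - 2A$. Altogether,
 \begin{equation}\label{eq_cap}
  \int_{-3/4}^{3/4} |g'| \, dt \le 8 (1 + \rho) A.
 \end{equation}

 Now divide the circle into equal arcs $J$ of length between $1/5$ and $1/4$. Put $\sigma_J = \int_J |g'| \, dt$ and $m_J = \max_J |y|$. Suppose that $J$ has distance at least $1/2$ from both extrema. For each $t \in J - 1/2$, the interval $[t, t+1]$ contains $J$ and $g$ is monotone on it. Hence $\sigma_J^2 \le 5 \int_{J - 1/2} (Dg)^2 \, dt$. Each remaining arc lies within distance $3/4$ of an extremum. With (\ref{eq_cap}), this gives
 \[
  \sum_J \sigma_J^2 \le 5A^2 + 128 (1 + \rho)^2 A^2 \le 144 (1 + \rho)^2 A^2.
 \]
 Also, by (\ref{eq_A}),
 \[
  \sum_J m_J^2 \le 5 \| y \|^2 + 2 \int_0^P |y y'| \, dt \le (5 + \k) A^2.
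 \]
 Therefore
 \[
  \frac{\k}{2} A^2 = \int_0^P g' y \, dt \le \sum_J \sigma_J m_J \le 12 (1 + \rho) \sqrt{5 + \k} \, A^2,
 \]
 which implies $\k \le 576 (1 + \rho)^2 + 5$. Finally, (\ref{eq_K}) gives $\osc u \le (\osc V)/c$.
\end{proof}

\begin{proposition}\label{prop_degree}
 Let $P > 2$ and $a < 2V'(h) \cos^2(\pi/P)$. Let $\Lambda : C(\r / P\z) \to \r$ be continuous, with $\Lambda(0) = 0$ and $\Lambda(u + m) = \Lambda(u) + m$ for all constants $m$. Then there is a wave of period $P$ with $\Lambda(u) = h$.
\end{proposition}

\begin{proof}
 We use the amplitude as a homotopy parameter and treat the sensitivity as an unknown. Put $\theta = 2\pi/P \in (0, \pi)$. Let $W$ be the space of functions in $C^2(\r / P\z)$ with mean zero, and let $W_1$ be the subspace orthogonal to $\cos \theta t$ and $\sin \theta t$. We identify $W$ with $W_1 \times \r^2$. For $r \ge 0$ and $\zeta \in W_1$ set
 \[
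  \phi = \cos \theta t + \zeta, \quad m = h - \Lambda(r\phi), \quad u = m + r\phi, \quad Q = \phi \int_0^1 V'(m + s r \phi) \, ds.
 \]
 Then $\Lambda(u) = h$, $rQ = V(u) - V(m)$ and $Q' = V'(u) \phi'$. So $Q \in C^1$ depends continuously on $(r, \zeta)$, and $\| Q \|_{C^1} \le p \| \phi \|_{C^1}$. For independent variables $c, \k > 0$ define
 \[
  \mathcal{F}_r(\zeta, c, \k) = \phi - c^{-1} K_\k (Q - \bar Q) \in W.
 \]
 The operator $K_\k$ is bounded from $C^1$ to $C^3$. Hence $\mathcal{F}_r$ is a homotopy of compact perturbations of the identity, on bounded sets where $c$ and $\k$ stay away from $0$. A zero with $r > 0$ gives a solution $(u, c)$ of (\ref{eq_u}) with $a$ replaced by $c\k$.

 For $r = 0$ we have $Q = V'(h) \phi$. The operator $K_\k$ multiplies $e^{i\xi t}$ by
 \[
  \lambda(\xi) = \frac{e^{i\xi} - 1}{i\xi (1 + i\xi/\k)}.
 \]
 The first Fourier mode of $\mathcal{F}_0$ vanishes exactly when $c + i\theta c/\k = V'(h) (e^{i\theta} - 1)/(i\theta)$. This equation has the unique and nondegenerate solution
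 \[
  c_0 = V'(h) \frac{\sin \theta}{\theta}, \quad \k_0 = \theta \cot \frac{\theta}{2}, \qquad c_0 \k_0 = 2V'(h) \cos^2 \frac{\pi}{P} > a.
 \]
 At $(c_0, \k_0)$ the $n$th mode of $\zeta$ is multiplied by $1 - \lambda(n\theta)/\lambda(\theta)$. This is nonzero for $|n| \ge 2$, because $|\sin nx| \le |n \sin x|$ gives $|\lambda(n\theta)| < |\lambda(\theta)|$. Hence $(0, c_0, \k_0)$ is the only zero of $\mathcal{F}_0$. The derivative there is block diagonal and injective, so the Leray--Schauder index is $\pm 1$ (see \cite{Deimling}).

 Suppose that the proposition is false. Let $\Omega$ be the open set of $(\zeta, c, \k)$ such that $\phi$ is unimodal, $c, \k > 0$ and $c\k > a$. Let $Z$ be the set of zeros of $\mathcal{F}$ in $[0, \infty) \times \Omega$. We claim that $Z$ is compact.

 At a point of $Z$ with $r > 0$, Lemmas~\ref{lem_upper} and \ref{lem_lower} give $c < p$ and $\k \le \k_*(c\k) \le \k_*(a)$. Hence $c > a/\k_*(a)$, $\k > a/p$ and $r \osc \phi \le C_0$. The coefficient of $\cos \theta t$ in $\phi$ is $1$, so $\osc \phi \ge 1/2$ and $r \le 2C_0$. The equation also gives $\| \phi \|_{C^3} \le C \| \phi \|_{C^2}$ on $Z$.

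 If $\| \phi \|_{C^2}$ were unbounded on $Z$, a sequence of the functions $\phi / \| \phi \|_{C^2}$ would converge in $C^2$ to a nonzero weakly unimodal $\psi \in W_1$. Choose a trigonometric polynomial of degree one that is positive inside the arc where $\psi$ is nondecreasing and negative inside the other arc. Its integral against $\psi'$ is positive, which contradicts $\psi \in W_1$. So $Z$ is relatively compact.

 A limit point of $Z$ is a zero of $\mathcal{F}$ with $\phi$ weakly unimodal and $c\k \ge a$. If $r = 0$, it is $(0, c_0, \k_0) \in \Omega$. If $r > 0$, then $\phi$ is unimodal by Lemma~\ref{lem_shape}, and $c\k \neq a$ by our supposition. This proves the claim.

 Let $\Omega'$ be a small bounded neighborhood of the projection of $Z$, with closure contained in $\Omega$. No $\mathcal{F}_r$ vanishes on $\partial \Omega'$, so $\deg(\mathcal{F}_r, \Omega', 0)$ is independent of $r$. It is $\pm 1$ for $r = 0$ and $0$ for $r > 2C_0$. This is a contradiction.
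\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_per}]
 For (i) take $\Lambda(u) = \bar u$. For (ii) take $\Lambda = \Lambda_{t_*}$, where
 \begin{equation}\label{eq_Lambda}
  \Lambda_s(u) = \max_t \min_{[t, t+s]} u, \quad 0 < s < P.
 \end{equation}
 If $u$ is unimodal, then $\{ u \ge \Lambda_s(u) \}$ is an arc of length $s$. A translation completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
 Put $h = L/N$ and $\Phi(x) = \int_h^x (V(s) - V(h)) \, ds$. Consider the vectors $u = (\Delta x_n)$, $y = \dot u$ and $b = (\ddot x_n)$ in $\r^N$, and let $T$ be the cyclic shift, $(Tb)_n = b_{n+1}$. Then $y = (T-1) \dot x$, $\dot y = (T-1) b$ and $\sum y_n = 0$. Since $\langle b, (T-1) b \rangle = -|(T-1) b|^2/2$, and likewise for $\dot x$, (\ref{eq_OV}) gives
 \[
  \frac{d}{d\tau} \sum \Phi(u_n) = -\frac{|y|^2}{2} + \frac{\langle b, y \rangle}{a}, \qquad
  \frac{d}{d\tau} \langle b, y \rangle = a \sum V'(u_n) y_n^2 - a \langle b, y \rangle - \frac{|\dot y|^2}{2}.
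 \]
 Let $\sigma = 2a \tan^2(\pi/N)$ and
 \[
  \mathcal{E} = \langle b, y \rangle + a (a + \sigma) \sum \Phi(u_n) + \frac{\sigma}{4} |y|^2.
 \]
 Then
 \[
  \dot{\mathcal{E}} = a \sum \left( V'(u_n) - \frac{a + \sigma}{2} \right) y_n^2 + \frac{\sigma}{2} \langle (T+1) b, y \rangle - \frac{|\dot y|^2}{2}.
 \]
 Expanding in the eigenvectors of $T$ and using $\sum y_n = 0$, we get $|\langle (T+1) b, y \rangle| \le \cot(\pi/N) |\dot y| |y|$. So the sum of the last two terms is at most $a\sigma |y|^2/4$, and
 \begin{equation}\label{eq_Lyap}
  \dot{\mathcal{E}} \le -a \sum \left( \frac{a}{2 \cos^2(\pi/N)} - V'(u_n) \right) y_n^2 \le 0.
 \end{equation}
 As $V$ is bounded, so are $\dot x$, $b$ and $y$ for $\tau \ge 0$. Since $\Phi \ge 0$ and $\Phi(\pm\infty) = \infty$, $u$ is bounded as well. By LaSalle's principle \cite{Khalil}, $\mathcal{E}$ is constant on the $\omega$-limit set of $(u, \dot x)$. By (\ref{eq_Lyap}) and the hypothesis, $y \equiv 0$ along every orbit in this set. There all $\dot x_n$ coincide, hence so do all $V(u_n)$, and $u_n = h$. Thus $u_n \to h$, and (\ref{eq_OV}) gives $\dot x_n \to V(h)$.
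\end{proof}

\section{Homoclinic solution}\label{sec_hom}

We now let the period tend to infinity. The next lemma identifies the states at which a long wave can rest.

\begin{lemma}\label{lem_rest}
 Let $f_j \to f$ in $C^1_{\rm loc}(\r)$ with $f' > 0$, let $\k_j \to \k \in (0, \infty)$, and let $P_j \to \infty$. Let $u^j = K_{\k_j} f_j(u^j)$ be uniformly bounded and unimodal with period $P_j$. Then every locally uniform limit of translates of a subsequence of $u^j$ has limits at $\pm\infty$. Each such limit $z$ satisfies $f(z) = z$ and $f'(z) \le 1$.
\end{lemma}

\begin{proof}
 The $u^j$ are uniformly Lipschitz, so any sequence of translates has a locally uniformly convergent subsequence. Its limit solves (\ref{eq_K}) and consists of at most three monotone pieces. Hence it tends to fixed points of $f$ at $\pm\infty$. Suppose that one of them, $z$, has $f'(z) > 1$. By a diagonal argument we may assume, after translation, that $u^j \to z$ locally uniformly.

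 Assume first that the convergence is not uniform. Passing to a subsequence, choose $\e > 0$ such that $\sup |u^j - z| > \e$ and $z$ is the only fixed point in $[z - \e, z + \e]$. Let $(\alpha_j, \omega_j)$ be the largest interval containing $0$ on which $|u^j - z| < \e$. It is bounded, and its length tends to infinity. Limits $u^+$ of $u^j(\cdot + \omega_j)$ and $u^-$ of $u^j(\cdot + \alpha_j)$ satisfy
 \[
  |u^\pm(0) - z| = \e, \quad u^+(-\infty) = u^-(\infty) = z.
 \]
 They are monotone near these ends, and by Lemma~\ref{lem_const} they differ from $z$ there. Lemma~\ref{lem_oneway} gives both $\k < 2$ and $\k > 2$, which is impossible.

 If $u^j \to z$ uniformly, take fixed points $z_j \to z$ of $f_j$ and put $\e_j = \sup |u^j - z_j|$. The functions $(u^j - z_j)/\e_j$ satisfy the hypotheses of the lemma with the nonlinearities $(f_j(z_j + \e_j x) - z_j)/\e_j$, which converge to $f'(z) x$. The only fixed point of this linear map is $0$, and the rescaled functions have supremum norm $1$. So the first case applies to them and again gives a contradiction.
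\end{proof}

From now on assume (B$_2$). Let $a < 2p$, and let $(u^j, c_j)$ be waves that take the value $l$, with periods $P_j \to \infty$. By Lemmas~\ref{lem_upper} and \ref{lem_lower}, $|u^j - l| \le C_0$ and $a/\k_*(a) \le c_j \le \sqrt{ap/2}$. The constants $\mu_j$ in (\ref{eq_K}) are therefore bounded. Along a subsequence, $c_j \to c$ and $f_j \to f = (V + \mu)/c$, and $f'(l) = p/c > 1$.

By (B$_2$), the set $\{ f' > 1 \}$ is an interval $(z_1, z_2)$ containing $l$, and $f(x) - x$ is strictly decreasing on $(-\infty, z_1]$ and on $[z_2, \infty)$. So $f$ has at most one fixed point $u_1 \le z_1$ and at most one fixed point $u_2 \ge z_2$. These are the only values that $z$ can take in Lemma~\ref{lem_rest}. By (\ref{eq_K}), $\min u^j \ge f_j(\min u^j)$ and $\max u^j \le f_j(\max u^j)$. Hence
\begin{equation}\label{eq_range}
 \liminf_j \min u^j \ge u_1, \qquad \limsup_j \max u^j \le u_2,
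\end{equation}
whenever the respective fixed point exists.

\begin{proof}[Proof of Theorem~\ref{thm_hom}]
 Let $a < 2p$. For large $P_j$, Theorem~\ref{thm_per}(ii) gives waves with $u^j(0) = u^j(t_*) = l$ and $u^j > l$ in $(0, t_*)$. A subsequence converges locally uniformly to a solution $u$ with $u \ge l$ on $[0, t_*]$ and $u \le l$ elsewhere. By Lemma~\ref{lem_rest}, $u(-\infty) = u(\infty) = u_1 < l$.

 On each side of its maximum, $u$ has at most two monotone pieces. Since $u \ge u_1$ by (\ref{eq_range}), it is in fact monotone on each side. By Lemma~\ref{lem_shape} it is strictly so, which gives the strict inequalities.

 Now let $a \ge 2p$ and $u(-\infty) = u(\infty)$. Then $y = E Dg \to 0$ at $\pm\infty$, so the function differentiated in (\ref{eq_H}) has the same limit at both ends. Its derivative is at least $(y')^2/\k^2$. Hence $y' \equiv 0$, and $u$ is constant.
\end{proof}

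\section{Waves on a long circuit}\label{sec_long}

\begin{proof}[Proof of Theorem~\ref{thm_long}]
 (i) We use the notation of Section~\ref{sec_hom}. Let $u_\uparrow$ and $u_\downarrow$ be locally uniform limits of $u^j$ and $u^j(\cdot + t_j)$. Then $u_\uparrow \le l \le u_\downarrow$ on $(-\infty, 0]$, and the reverse inequalities hold on $[0, \infty)$. By Lemma~\ref{lem_rest}, both $u_1$ and $u_2$ exist, and $u_\uparrow, u_\downarrow$ have the limits required of a cycle. On each half-line they have at most two monotone pieces, so (\ref{eq_range}) and Lemma~\ref{lem_const} make them strictly monotone.

 For fixed $R > 0$, unimodality gives $u^j \ge \min \{ u^j(R), u^j(t_j - R) \}$ on $[R, t_j - R]$. Together with (\ref{eq_range}), this shows that $u^j$ is uniformly close to $u_2$ on that interval when $R$, and then $j$, are large. In the same way $u^j$ is close to $u_1$ on $[t_j + R, P_j - R]$. This proves the uniform convergence. The bounds on $c$ follow from $f'(u_1), f'(u_2) \le 1$ and Lemma~\ref{lem_upper}.

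 (ii) Theorem~\ref{thm_per}(ii) shows that $\Gamma \neq \emptyset$. Since $V'(u_1), V'(u_2) \le \sqrt{ap/2} < V'(l)$, we have $h_1 < l < h_2$. Choose $\e \in (0, 1/2)$ with $I \subset (h_1 + \e C_0, h_2 - \e C_0)$. Using (\ref{eq_Lambda}), put
 \[
  \Lambda^- = \Lambda_{(1-\e)P} \le \Lambda^+ = \Lambda_{\e P}.
 \]
 By (i), any sequence of waves with $\Lambda^+(u) = l$ and $P \to \infty$ has a subsequence along which $\bar u \to u_1 + \e (u_2 - u_1) \le h_1 + \e C_0$. So for large $P$, every wave with $\Lambda^+(u) = l$ has $\bar u < \min I$. Similarly, every wave with $\Lambda^-(u) = l$ has $\bar u > \max I$.

 For $h \in I$, apply Proposition~\ref{prop_degree} at the level $l$ to the functional
 \[
  \Lambda(u) = [\bar u - h + l]_{\Lambda^-(u)}^{\Lambda^+(u)}.
 \]
 This gives a wave with $\Lambda(u) = l$. If $\bar u > h$, then $\Lambda^+(u) = l$, and so $\bar u < \min I \le h$, which is absurd. The case $\bar u < h$ is excluded in the same way. Hence $\bar u = h$ and $\Lambda^-(u) \le l \le \Lambda^+(u)$, as required.
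\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_tanh}]
 After a translation of $u$ we may take $l = 0$. Both layers of a cycle in $\Gamma$ solve (\ref{eq_K}) with $f = f_0 + \nu$, where $f_0(x) = V_0 \tanh(\beta x)/(2c)$ and $\nu$ is a constant.

 We first show that $\nu = 0$. Suppose that $\nu > 0$; the other case follows by reflection. The function $f_0(x) - x$ equals $-\nu$ at $u_2$ and $\nu$ at $-u_1$, and both points lie in $[z_2, \infty)$. So $u_2 > -u_1$. Hence $d_s = u_\uparrow(\cdot + s) + u_\downarrow$ has the positive limit $u_1 + u_2$ at both ends. It is positive everywhere for large $s$, but not for very negative $s$. For some $s$, therefore, $d_s \ge 0$ and $d_s$ has a zero. This contradicts
 \[
  d_s = K \big( f_0(u_\uparrow(\cdot + s)) - f_0(-u_\downarrow) \big) + 2\nu \ge 2\nu.
 \]

 Thus $\nu = 0$ and $u_2 = -u_1 \equiv \eta$. With $b = \beta \eta$, the equation $f(\eta) = \eta$ reads $c = p \tanh(b)/b$. The bound $c^2 \le ap/2$ now gives $\eta \ge \eta_0$. For $b_0 = \beta \eta_0$ we have $\sinh b_0 > b_0$, and so
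 \[
  V'(\pm \eta_0) = \frac{p}{\cosh^2 b_0} < p \, \frac{\tanh^2 b_0}{b_0^2} = \frac{a}{2}.
 \]

 Let $\beta \to \infty$, so that $b \ge b_0 \to \infty$. Let $U$ be $u_\uparrow/\eta$ or $-u_\downarrow/\eta$, and put $G = \tanh(bU)/\tanh b$. Then $U = KG$. With $w = EG$ and $\alpha = w' \ge 0$ we have $G = w + \alpha/\k$ and $U' = Dw = B\alpha$. Since $G$ is an odd function of $U$ and $w(\pm\infty) = \pm 1$,
 \[
  0 = \int_\r G U' \, dt = -\frac12 \int_\r (B\alpha)^2 \, dt + \frac{1}{\k} \int_\r \alpha \, B\alpha \, dt.
 \]
 Equivalently,
 \[
  \k \iint_{|s-t| < 1} (1 - |s-t|) \alpha(s) \alpha(t) \, ds \, dt = \iint_{|s-t| < 1} \alpha(s) \alpha(t) \, ds \, dt.
 \]
 Hence $\k \ge 1$. Let $\alpha_n$ be the integral of $\alpha$ over $[n/2, (n+1)/2]$. The left side is at least $(\k/2) \sum \alpha_n^2$ and the right side is at most $5 \sum \alpha_n^2$, so $\k \le 10$.

 Translate $U$ so that $U(0) = 1/2$. Along a subsequence, $\k$ converges, $G \to G_\infty$ pointwise, and $U \to U_\infty = K G_\infty$ locally uniformly. Here $G_\infty$ is nondecreasing, and $G_\infty = \sgn U_\infty$ wherever $U_\infty \neq 0$. Since $U_\infty(0) = 1/2$, $G_\infty$ is not almost everywhere equal to $1$. So $U_\infty$ has a largest zero $t_0$.

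 If also $U_\infty(t_0 - \delta) = 0$ for some $\delta \in (0, 1)$, the positivity of $\gamma$ gives $G_\infty(t) = G_\infty(t - \delta)$ for almost all $t < t_0 + 1$. Then $G_\infty = 1$ almost everywhere, which we have excluded. Therefore $G_\infty(t) = \sgn(t - t_0)$ for $t \neq t_0$, and $U_\infty(t_0) = 0$ becomes $(1 - e^{-\k})/\k = 1/2$. By (\ref{eq_star}), the limit of $\k$ is $2X$. Hence $c \to c_*$ and $\eta = V_0 \tanh(b)/(2c) \to \eta_*$.

 Finally, $\eta_* K_{2X} \sgn$ is the increasing layer of the step equation that vanishes at $0$, namely $u_i$. Monotonicity makes the convergence uniform in $t$. The limit does not depend on the cycles chosen, so the convergence is uniform over $\Gamma$.
\end{proof}

\section{Discussion}

We have shown that a linearly unstable uniform flow of the OV model is always accompanied by a stop-and-go wave with the same $N$ and $L$. Theorem~\ref{thm_sharp} shows that the resulting range of sensitivities cannot be enlarged. No small parameter is needed, because the convolution form (\ref{eq_K}) keeps the profile unimodal during continuation and unimodality controls the speed.

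Our hypotheses do not contain all those of \cite{IM}. We require $V$ to be increasing, whereas their perturbation argument does not. In the steep regime they also obtain an error bound for the heteroclinic solutions, and their lower bound on $N$ is independent of $\beta$. The length needed in Theorem~\ref{thm_long} may depend on $V$. We treat $V$ as a function on $\r$ and do not claim that headways stay positive, which depends on the parameters.

Two questions remain open. We have not proved that $\Gamma$ consists of a single cycle for (\ref{eq_tanh}), as the computations in \cite{Werner} suggest. This would remove the subsequence from Theorem~\ref{thm_long}. We have also not addressed the orbital stability of the waves with one jam.

\end{document}
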